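\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=20mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prp}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Ass}[Thm]{Assumption}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\ind}{\mathbf{1}}
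\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dist}{\operatorname{dist}}

\title{Large deviations for spatial averages of\\ stochastic heat and wave equations in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the average, over a cube of side $R$, of the solution to a stochastic heat or wave equation on $\R^d$. We prove a sample path large deviation principle with speed $R^d$ for the wave equation in every dimension, and for the heat equation when $d\le2$, or when $d=3$ and the noise is not too rough. The diffusion coefficient may be any Lipschitz function of growth $o(|u|^{1/2})$, and the exponent $1/2$ cannot be increased. The spatial covariance needs only an integrable decay. For the heat equation at a fixed time, we prove the large deviation principle in every dimension, for every Lipschitz coefficient and every noise satisfying Dalang's condition. The proofs use relative entropy and positive association.
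\end{abstract}

\section{Introduction}

Let $d\ge1$ and $T>0$. We are concerned with the equations
\begin{equation}\label{SPDE}
\cL u(t,x)=\sigma(u(t,x))\dot W(t,x),\quad (t,x)\in[0,T]\times\R^d,\qquad \cL=\partial_t-\tfrac12\Delta\ \text{ or }\ \cL=\partial_t^2-\Delta,
\end{equation}
started from constant data. Our subject is the large deviation principle (LDP), as $R\to\infty$, for
\[
\frac1{R^d}F_R(t):=\frac1{R^d}\int_{[0,R)^d}(u(t,x)-\E[u(t,x)])\,dx .
\]

The Gaussian fluctuations of $F_R$ are well understood. For the heat equation, the central limit theorem of \cite{HNV} holds in every dimension as soon as $\sigma$ is Lipschitz and the spatial covariance $\Gamma$ of the noise is a finite measure \cite{CKNP22,CKNP23}. For the wave equation, see \cite{DNZ,Ebi25}.

Much less is known about large deviations. Ebina \cite{Ebi} proved the finite-dimensional and sample path LDPs under three restrictions: $d=1$, $\sigma\in C^1_{\mathrm b}(\R)$, and either $\Gamma=\delta_0$ or $\Gamma(x)=O(e^{-\rho|x|^\eta})$ with $\eta>1$. That proof combines a covariance bound with subadditivity on the line, and the case $d\ge2$ is left open there. Later, Mueller and Pu \cite{MP} considered the one-dimensional heat equation with $\sigma(u)=u^\alpha$. They observed that association yields the limiting logarithmic moment generating function at a fixed time, and computed it on the negative half-line for $\alpha=1/2$. In this paper we relax all three restrictions of \cite{Ebi}.

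\subsection{Settings and main results}

Throughout, $\sigma$ is Lipschitz and $\dot W$ is a centered Gaussian noise with covariance $\delta_0(t-s)\Gamma(x-y)$. Here $\Gamma\neq0$ is a nonnegative, nonnegative definite tempered measure whose spectral measure $\mu=(2\pi)^{-d}\widehat\Gamma$ satisfies Dalang's condition
\begin{equation}\label{Dalang}
\Upsilon(\gamma):=\int_{\R^d}\frac{\mu(d\xi)}{\gamma+|\xi|^2}<\infty,\qquad\gamma>0.
\end{equation}
For $z\in\Z^d$, we call $\Box_z=z+[0,1)^d$ a cell.

\begin{Ass}\label{Ass}
\begin{enumerate}
\item[(1)] $\sigma(r)^2=o(|r|)$ as $|r|\to\infty$.
\item[(2)] $\Gamma(\R^d)<\infty$. If $d\ge2$, then outside some ball $\Gamma$ has a density whose suprema over the cells are summable.
\item[(3)] If $\cL$ is the heat operator, then $\ell^{d-2}\Upsilon(\ell^2)\to0$ as $\ell\to\infty$.
\end{enumerate}
\end{Ass}

\begin{Rem}
A decay $\Gamma(x)=O(|x|^{-d-\varepsilon})$ is enough for (2). Condition (3) is void for the wave equation and automatic for $d\le2$. For $d=3$ we have $\Upsilon(\ell^2)=\int e^{-\ell|x|}(4\pi|x|)^{-1}\Gamma(dx)$, so (3) holds if $\Gamma$ is bounded near $0$, or is $O(|x|^{-a})$ there with $a<1$. For the heat equation with $d\ge4$, (3) fails. In the setting $d=1$ of \cite{Ebi}, only (1) and $\Gamma(\R)<\infty$ remain.
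\end{Rem}

For $\bT_k=(t_1,\dots,t_k)\in[0,T]^k$, write $\bF_R(\bT_k)=(F_R(t_1),\dots,F_R(t_k))$.

\begin{Thm}\label{main1}
Under Assumption \ref{Ass}, for every $\bT_k$ the limit
\[
\Lambda^{\bT_k}(\lambda)=\lim_{R\to\infty}R^{-d}\log\E[e^{\lambda\cdot\bF_R(\bT_k)}],\qquad\lambda\in\R^k,
\]
exists and is finite. The laws of $R^{-d}\bF_R(\bT_k)$ satisfy the LDP with speed $R^d$ and the convex good rate function $I^{\bT_k}(x)=\sup_\lambda\{\lambda\cdot x-\Lambda^{\bT_k}(\lambda)\}$, which vanishes only at $0$.
\end{Thm}

\begin{Thm}\label{main2}
Under Assumption \ref{Ass}, $F_R$ has a continuous modification. The laws of $R^{-d}F_R$ satisfy the LDP in $C([0,T])$ with the uniform norm, with speed $R^d$ and the convex good rate function
\[
I(f)=\sup_{k\in\N}\ \sup_{0\le t_1<\dots<t_k\le T}I^{\bT_k}(f(t_1),\dots,f(t_k)).
\]
\end{Thm}

For the heat equation at one time, Assumption \ref{Ass} can be dropped entirely.

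\begin{Thm}\label{main3}
Let $\cL$ be the heat operator and $t\in(0,T]$. For every $d\ge1$, every Lipschitz $\sigma$ and every $\Gamma$ satisfying \eqref{Dalang}, the laws of $R^{-d}F_R(t)$ satisfy the LDP with speed $R^d$ and a convex rate function $I^t$. Moreover:
\begin{enumerate}
\item[\normalfont(i)] If Assumption \ref{Ass}(2) holds and $\sigma(r)^2=O(|r|)$ as $|r|\to\infty$, then $I^t$ is good and vanishes only at $0$.
\item[\normalfont(ii)] If $d=1$, $\Gamma=\delta_0$, $u(0,\cdot)=1$ and $\sigma(r)=|r|\land|r|^\alpha$ with $\alpha\in(\frac12,1]$, then $I^t=0$ on $[0,\infty)$.
\end{enumerate}
\end{Thm}

\begin{Rem}
By (ii), Theorems \ref{main1} and \ref{main2} become false if the growth exponent $1/2$ is increased. They also need $\Gamma(\R^d)<\infty$. Without it, for the heat equation with $\sigma=1$, the variable $F_R(t)$ is Gaussian and $R^{-d}\operatorname{Var}F_R(t)\to t\Gamma(\R^d)=\infty$, so the rate function is identically zero.
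\end{Rem}

\begin{Rem}
These results settle the higher-dimensional question of \cite{Ebi} for the wave equation. For the heat equation they settle it at a fixed time in all dimensions, and at the level of paths under condition (3). We do not know whether the joint LDP at several times holds for the heat equation when (3) fails, in particular when $d\ge4$. That condition is used only at the end of the proof of Proposition \ref{loc}.
\end{Rem}

For Theorem \ref{main1}, we show that $u$ stays close to a field made of independent blocks under every change of measure with entropy $O(R^d)$. The main point is to control the drift produced by the change of measure, which is square integrable only on average. The representation of entropy by a drift is due to F\"ollmer \cite{Fol}; see also \cite{BD}. Finite-range approximation of a convolution square root of the covariance appears in \cite{DV} for Gaussian processes and in \cite{CJKS} for SPDEs. The passage to paths follows \cite{Ebi}. Theorem \ref{main3} uses the association theorem of \cite{CKNP23} and the supermultiplicativity argument for FKG measures of \cite{LS}, together with the Poincar\'e inequality, which supplies the local lower bound without exponential moments.

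Section \ref{sec2} gathers the tools, and Section \ref{sec3} contains the key estimate. Theorems \ref{main1}, \ref{main2} and \ref{main3} are proved in Sections \ref{sec4}, \ref{sec5} and \ref{sec6}.

\medskip\noindent\textbf{Notation.}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2=L^2(\R^d)$; for operators, $\|\cdot\|$ is the operator norm and $\|\cdot\|_\HS$ the Hilbert--Schmidt norm. We put $\ind_z=\ind_{\Box_z}$ and $\|v\|_z=\|\ind_zv\|$. Constants $C$ may change from line to line and depend on $d,T,\sigma,\Gamma$ and the initial data. Further dependence is shown by subscripts. We always take $R\ge1$.

\section{Preliminaries}\label{sec2}

Assumption \ref{Ass}(2) is in force in Sections \ref{sec2}--\ref{sec5}.

\subsection{Stochastic heat and wave equations}

The fundamental solution $G$ has Fourier transform $\widehat G(t,\xi)=e^{-t|\xi|^2/2}$ or $\sin(t|\xi|)/|\xi|$. In the wave case $G(t)$ is supported in $\{|x|\le t\}$. The contribution $\cI(t)$ of the initial data does not depend on $x$.

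Let $K$ be the Fourier multiplier with symbol $\widehat\Gamma^{1/2}$. It is bounded and self-adjoint on $L^2$, and $\|K\phi\|^2=\int\Gamma(dx)\int\phi(y)\phi(y-x)dy$. We realize the noise as $W=KB$, where $B$ is a cylindrical Wiener process on $L^2$, and we use the augmented filtration of $B$. For a Borel set $A$, consider
\begin{equation}\label{mild}
u^A(t)=\cI(t)+\int_0^tG(t-s)*\big(\sigma(u^A(s))\,K\ind_A\,dB_s\big).
\end{equation}
By \eqref{w1} below and Picard iteration, \eqref{mild} has a unique predictable solution with $\sup_{t,z}\E\|u^A(t)\|_z^2<\infty$. It is a function of $\ind_AB$, and the construction commutes with translations. The solution of \eqref{SPDE} is $u=u^{\R^d}$. This function-valued formulation (cf.\ \cite{DM}) gives a version of the random field solution of \cite{Dal,CD}; see \cite{DQ}. Testing \eqref{mild} against an indicator gives
\begin{equation}\label{Fmart}
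F_R(t)=\int_0^t\big\langle K\big(\sigma(u(s))\,G(t-s)*\ind_{[0,R)^d}\big),dB_s\big\rangle .
\end{equation}

Fix an even Schwartz probability density $\chi$ with $\widehat\chi$ supported in the unit ball. Let $K_n$ be the multiplier with symbol $\widehat\Gamma^{1/2}*n^d\chi(n\,\cdot)$. Its kernel is supported in $\{|x|\le n\}$ and $\|K_n\|\le\|K\|$. Since $\widehat\Gamma^{1/2}$ is uniformly continuous,
\[
\delta_n:=\|K-K_n\|\to0\quad\text{as }n\to\infty.
\]

\subsection{Relative entropy}

Let $\cQ$ be the set of probability measures whose density with respect to $P$ is bounded above and away from zero, and let $H(Q)=\E_Q\log(dQ/dP)$. For $X\ge0$,
\begin{equation}\label{var}
\log\E e^X=\sup_{Q\in\cQ}\{\E_QX-H(Q)\}.
\end{equation}
Indeed, ``$\ge$'' is Jensen's inequality, and densities proportional to $e^{X\land n}$ give ``$\le$''. By martingale representation and Girsanov's theorem, each $Q\in\cQ$ has a predictable $L^2$-valued drift $g$ such that $\widetilde B=B-\int_0^\cdot g_sds$ is a cylindrical Wiener process under $Q$ and
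\begin{equation}\label{drift}
\E_Q\int_0^T\|g_s\|^2ds=2H(Q).
\end{equation}
Under $Q$ we split each integral against $dB$ into a \emph{martingale part}, against $d\widetilde B$, and a \emph{drift part}, against $g\,ds$.

For a continuous martingale $M$ with $M_0=0$, the Cauchy--Schwarz inequality and the exponential supermartingale give
\begin{equation}\label{expm}
\E e^{M_T}\le\big(\E e^{2\langle M\rangle_T}\big)^{1/2}.
\end{equation}

\subsection{Tools from large deviation theory}

All LDPs have speed $R^d$. We follow the terminology of \cite{DZ}.

\begin{Prp}[{\cite[Theorems 4.2.16(a) and 4.5.10, Lemma 1.2.18]{DZ}}]\label{tools}
Let $X_R$ and $X_R^L$ be random vectors in $\R^k$.
\begin{enumerate}
\item[\normalfont(a)] Suppose that $(X_R)$ is exponentially tight, that $(X^L_R)_R$ satisfies the LDP with rate function $I_L$ for each $L$, and that $\lim_L\limsup_RR^{-d}\log P(|X_R-X_R^L|>\delta)=-\infty$ for all $\delta>0$. Then $(X_R)$ satisfies the LDP with the good rate function $I(x)=\sup_{\delta>0}\liminf_L\inf_{|y-x|<\delta}I_L(y)$.
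\item[\normalfont(b)] Suppose that $(X_R)$ satisfies the LDP with a convex good rate function $I$, and that $\limsup_RR^{-d}\log\E e^{R^d\lambda\cdot X_R}<\infty$ for all $\lambda$. Then this upper limit is a finite limit $\Lambda(\lambda)$, and $I$ is the Fenchel--Legendre transform of $\Lambda$.
\end{enumerate}
\end{Prp}

\section{Localization estimates}\label{sec3}

\subsection{Kernel bounds}

Set
\[
\|\phi\|_*=\|\phi\|,\quad\mu_*(d\xi)=d\xi\quad\text{if }d=1,\qquad\qquad
\|\phi\|_*=\|K\phi\|+\|\phi\|_{L^1},\quad\mu_*=\mu+\delta_0\quad\text{if }d\ge2,
\]
and define $\Upsilon_*$ by \eqref{Dalang} with $\mu_*$ in place of $\mu$. Because $\Gamma\ge0$, the inequality $|\phi|\le\phi'$ implies $\|K\phi\|\le\|K\phi'\|$ and $\|\phi\|_*\le\|\phi'\|_*$. We measure the size of a drift $g\in L^2$ on a cell by the seminorm
\[
e_z(g)=\sup\{\langle K\phi,g\rangle:\ \phi\in L^2(\Box_z),\ \|\phi\|_*\le1\}.
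\]

\begin{Lem}\label{frame}
For $\phi_z\in L^2(\Box_z)$ and $g\in L^2$,
\[
\Big\|K\sum_z\phi_z\Big\|^2\le C\sum_z\|\phi_z\|_*^2,\qquad\sum_ze_z(g)^2\le C\|g\|^2.
\]
\end{Lem}

\begin{proof}
For $d=1$ the first bound is the boundedness of $K$. For $d\ge2$, bound $|\langle K\phi_y,K\phi_z\rangle|$ by $\|K\phi_y\|\|K\phi_z\|$ when $|y-z|$ is below a large constant. For the other pairs, Assumption \ref{Ass}(2) gives the bound $a_{y-z}\|\phi_y\|_{L^1}\|\phi_z\|_{L^1}$ with $a$ summable. Summing proves the first bound. For the second, choose $\phi_z$ with $\|\phi_z\|_*\le e_z(g)$ and $\langle K\phi_z,g\rangle\ge e_z(g)^2/2$, and apply the first bound to finite sums.
\end{proof}

For a bounded even function $m$, let $\check m$ be its inverse Fourier transform and $[m]^2=\sup_\eta\int|m(\xi+\eta)|^2\mu_*(d\xi)$. Since $\mu_*$ is the spectral measure of a nonnegative measure, the supremum is attained at $\eta=0$ when $m$ is Gaussian. Writing $(\gamma+|\xi|^2)^{-1}$ as a mixture of Gaussians, we get
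\begin{equation}\label{brackets}
[e^{-t|\xi|^2/2}]^2=\int e^{-t|\xi|^2}\mu_*(d\xi),\qquad[(\gamma+|\xi|^2)^{-1/2}]^2\le\Upsilon_*(\gamma).
\end{equation}

\begin{Lem}\label{mult}
For $v,\psi,g\in L^2$,
\[
\|\check m*(vK\,\cdot)\|_\HS\le C[m]\|v\|,\qquad\|v\,(\check m*\psi)\|_*\le C[m]\|v\|\|\psi\|,\qquad\|\check m*(vKg)\|\le C[m]\sum_y\|v\|_ye_y(g).
\]
\end{Lem}

\begin{proof}
In Fourier variables, the operator $\psi\mapsto K(v\,(\check m*\psi))$ has kernel $(2\pi)^{-d}\widehat\Gamma(\xi)^{1/2}\widehat v(\xi-\eta)m(\eta)$. Its Hilbert--Schmidt norm, and hence its operator norm, is therefore at most $C[m]\|v\|$. Its adjoint is the operator in the first bound. The second bound follows on adding that $\|\check m*\psi\|\le[m]\|\psi\|$ if $d\ge2$, and $\|\check m*\psi\|_\infty\le C[m]\|\psi\|$ if $d=1$. For the third, take $\psi\in C_c^\infty$ and write
\[
\langle\psi,\check m*(vKg)\rangle=\sum_y\langle K(\ind_yv\,(\check m*\psi)),g\rangle\le\sum_y\|\ind_yv\,(\check m*\psi)\|_*\,e_y(g).\qedhere
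\]
\end{proof}

By the second bound and density, Lemma \ref{frame} also applies to functions of the form $\phi_y=\ind_yv\,(\check m*\psi)$. Given $z\in\Z^d$ and $\kappa\ge1$, introduce the weights
\[
w_t(x)=e^{-\kappa|x-z|-\kappa^2t}\quad\text{(heat)},\qquad w_t(x)=\ind_{\{|x-z|<\sqrt d+T-t\}}\quad\text{(wave)}.
\]
Let $J(t)=C\int e^{-2t|\xi|^2}\mu_*(d\xi)$ in the heat case and $J(t)=C$ in the wave case, with $C$ large. Then $J\in L^1(0,T)$.

\begin{Lem}\label{weight}
For $0\le s<t\le T$, uniformly in $z$ and $\kappa$,
\begin{align}
\|w_t\,G(t-s)*(vK\,\cdot)\|_\HS&\le J(t-s)^{1/2}\|w_sv\|,\label{w1}\\
\|\ind_yv\,G(t-s)*(w_t\psi)\|_*&\le J(t-s)^{1/2}\|w_sv\|_y\|\psi\|,\label{w2}\\
\|w_t\,G(t-s)*(vKg)\|&\le J(t-s)^{1/2}\sum_y\|w_sv\|_ye_y(g).\label{w3}
\end{align}
\end{Lem}

\begin{proof}
In the heat case, the inequality $\kappa r-r^2/(4t)\le\kappa^2t$ gives
\[
w_t(x)G(t-s,x-x')\le2^{d/2}G(2(t-s),x-x')w_s(x').
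\]
The left side of \eqref{w1}, squared, equals $\int\|K(v\,w_t(x)G(t-s,x-\cdot))\|^2dx$. Thus \eqref{w1} and \eqref{w2} follow from the monotonicity of $\|K\cdot\|$ and $\|\cdot\|_*$, Lemma \ref{mult} and \eqref{brackets}. In the wave case, the support of $G$ lets us replace $v$ by $w_sv$, and $|\widehat G(t,\xi)|^2\le C(1+|\xi|^2)^{-1}$, so the same two results apply. Finally, \eqref{w3} follows from \eqref{w2} by the duality used in Lemma \ref{mult}.
\end{proof}

When $\kappa=1$, in both cases $w_t\ge1/C$ on $\Box_z$ and $w_t\le Ce^{-|y-z|}$ on $\Box_y$.

\subsection{Exponential moments}

For a finite set $\cZ\subset\Z^d$, put $\rho_y=\sum_{z\in\cZ}e^{-|y-z|/2}$. Then $\rho\le C$, $\rho\ge1$ on $\cZ$, $\sum_y\rho_y\le C|\cZ|$, and $\sum_z\rho_ze^{-|y-z|}\le C\rho_y$.

\begin{Lem}\label{apriori}
Suppose that $\sigma(r)^2\le C(1+|r|)$. For all $A$, $\cZ$, $t\le T$ and $Q\in\cQ$,
\begin{equation}\label{ap1}
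\sum_y\rho_y\,\E_Q\|u^A(t)\|_y\le C\Big(|\cZ|+\E_Q\int_0^T\|\ind_Ag_s\|^2ds\Big).
\end{equation}
Moreover, for sufficiently small $\theta>0$, and for every $\theta>0$ under Assumption \ref{Ass}(1),
\begin{equation}\label{ap2}
\log\E\exp\Big(\theta\sum_y\rho_y\|\sigma(u^A(t))\|_y^2\Big)\le C_\theta|\cZ|.
\end{equation}
\end{Lem}

\begin{proof}
Let $U_y=\|u^A\|_y$ and $S_y=\|\sigma(u^A)\|_y$, so that $S_y^2\le C(1+U_y)$. Take $\kappa=1$. We apply It\^o's isometry and \eqref{w1} to the martingale part of \eqref{mild}, and \eqref{w3} to its drift part. With $\sqrt a\le1+a$ and $J^{1/2}Se\le JS^2+e^2$, this gives
\[
\E_QU_z(t)\le C+C\sum_ye^{-|y-z|}\int_0^t\Big(J(t-s)\,\E_QU_y(s)+\E_Q\,e_y(\ind_Ag_s)^2\Big)ds .
\]
Multiply by $\rho_z$, sum over $z$, and use Lemma \ref{frame}. The function $t\mapsto\sum_y\rho_y\E_QU_y(t)$ is bounded because $dQ/dP$ is. Gronwall's lemma with the integrable kernel $J$ now gives \eqref{ap1}.

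If $\sigma(r)^2\le C_\varepsilon+\varepsilon|r|$, then \eqref{ap1} and \eqref{drift} give $\E_Q\sum_y\rho_yS_y^2\le C_\varepsilon|\cZ|+C\varepsilon H(Q)$. By \eqref{var}, \eqref{ap2} holds whenever $C\varepsilon\theta\le1$. Under Assumption \ref{Ass}(1), $\varepsilon$ can be taken arbitrarily small.
\end{proof}

\subsection{Approximation by independent blocks}

For $L,N\in\N$, divide $\bA=[0,NL)^d$ into $N^d$ half-open cubes $A_j$ of side $L$. The fields $u^{A_j}$ are independent. Define $\widetilde u$ on $\bA$ by $\widetilde u=u^{A_j}$ on $A_j$.

\begin{Prp}\label{loc}
Under Assumption \ref{Ass}, for every $\theta>0$,
\[
\lim_{L\to\infty}\sup_N\frac1{|\bA|}\log\E\exp\Big(\theta\int_0^T\|\sigma(u(t))-\sigma(\widetilde u(t))\|_{L^2(\bA)}^2dt\Big)=0.
\]
\end{Prp}

\begin{proof}
\emph{Step 1: reduction to a typical cell.}
Let $X$ be the time integral in the statement. For $\varepsilon>0$,
\[
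\|\sigma(u)-\sigma(\widetilde u)\|_z^2\le C_\varepsilon(\|u-\widetilde u\|_z\land1)+\varepsilon(\|u\|_z+\|\widetilde u\|_z).
\]
This follows from the Lipschitz property if $\|u-\widetilde u\|_z\le1$, and from Assumption \ref{Ass}(1) otherwise. Apply \eqref{ap1} to $u$ and to each $u^{A_j}$, and use $\sum_j\|\ind_{A_j}g\|^2\le\|g\|^2$. We get, for $Q\in\cQ$,
\[
\E_QX\le C_\varepsilon|\bA|\,\mathcal D+C\varepsilon(|\bA|+H(Q)),\qquad
\mathcal D:=\frac1{|\bA|}\sum_{z\in\bA\cap\Z^d}\E_Q\int_0^T(\|u-\widetilde u\|_z\land1)\,dt\le T.
\]
The choice $\varepsilon=1/(2C\theta)$ shows that $\theta\E_QX-H(Q)<0$ when $H(Q)>h|\bA|$, for some $h=h(\theta)$. By \eqref{var}, and since $\varepsilon$ is arbitrary, it suffices to prove that $\mathcal D\to0$ as $L\to\infty$, uniformly over $N$ and over $Q$ with $H(Q)\le h|\bA|$. Constants may now depend on $h$, and all limits in $L$ are uniform in this sense.

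Choose $z$ uniformly in $\bA\cap\Z^d$, independently of $B$, and write $\bfP,\bfE$ for the product of its law with $Q$. Stochastic calculus is applied with $z$ fixed. Let $A$ be the block containing $z$, and put $u'=u^A$ and $v=u-u'$. Lemma \ref{frame} and \eqref{ap1}, applied with translates of $\bA$ and of the blocks as $\cZ$, show that for every $y\in\Z^d$,
\begin{equation}\label{avg}
\sup_t\bfE\big[\|\sigma(u(t))\|_{z+y}^2+\|\sigma(u'(t))\|_{z+y}^2\big]+\bfE\int_0^T\big(e_{z+y}(g_s)^2+e_{z+y}(\ind_Ag_s)^2\big)ds\le C.
\end{equation}
Fix $\ell\in\N$ and let $\cO=\bigcup_{|y|_\infty\le\ell}\Box_{z+y}$. Then
\begin{equation}\label{dec}
v(t)=\int_0^tG(t-s)*\big(\ind_\cO(\sigma(u)-\sigma(u'))K\,dB_s\big)+\cR(t)+\cE(t),
\end{equation}
where
\[
\cR(t)=\int_0^tG(t-s)*\big(\ind_{\cO^c}(\sigma(u)K-\sigma(u')K\ind_A)\,dB_s\big),\qquad
\cE(t)=\int_0^tG(t-s)*\big(\ind_\cO\sigma(u')K\ind_{A^c}\,dB_s\big).
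\]
We use the weights $w_t$ centered at $z$, and write $|f|_T^2=\int_0^T\|f(t)\|^2dt$.

\medskip
\emph{Step 2: the influence of distant cells.}
Let $\bar w_y=\sup_{\Box_{z+y}}w_0$ and $\omega=\sum_{|y|_\infty>\ell}\bar w_y$. By \eqref{w1} and \eqref{avg}, the martingale part of $w\cR$ has $\bfE|\cdot|_T^2\le C\omega^2$. By \eqref{w3} and the Cauchy--Schwarz inequality in time, the drift part of the term containing $u$ has $|\cdot|_T$ at most
\[
\|J\|_{L^1}^{1/2}\sum_{|y|_\infty>\ell}\bar w_y\Big(\int_0^T\|\sigma(u)\|_{z+y}^2ds\Big)^{1/2}\Big(\int_0^Te_{z+y}(g_s)^2ds\Big)^{1/2}.
\]
The same holds for $u'$, with $\ind_Ag$ in place of $g$. Hence \eqref{avg} gives
\begin{equation}\label{leak}
\bfE|w\cR|_T\le C\omega .
\end{equation}

\emph{Step 3: the influence of the other blocks.}
We claim that, for fixed $\ell$,
\begin{equation}\label{err}
|\cE|_T\to0\quad\text{in $\bfP$-probability as }L\to\infty.
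\end{equation}
Put $f=\ind_\cO\sigma(u')$. Split $\widehat G(t)$ into $m_t=\widehat G(t)\ind_{\{|\xi|>M\}}$ and $m'_t=\widehat G(t)\ind_{\{|\xi|\le M\}}$.

We have $|m_t|^2\le e^{-t(M^2+|\xi|^2)/2}$ in the heat case and $|m_t|^2\le2/(M^2+|\xi|^2)$ in the wave case. So $\int_0^T[m_t]^2dt\le C\Upsilon_*(M^2)$ by \eqref{brackets}. Argue as in Step 2, using Lemma \ref{mult} and $e_y(\ind_{A^c}g)\le e_y(g)+e_y(\ind_Ag)$. This shows that the part of $\cE$ coming from $m$ has $\bfE|\cdot|_T\le C_\ell\Upsilon_*(M^2)^{1/2}$.

For the other part, let $n=\sqrt L$. The event $\mathcal G=\{\dist(\cO,A^c)>n\}$ depends only on $z$, and $\bfP(\mathcal G^c)\le C(n+\ell)/L$. On $\mathcal G$ we have $\ind_{A^c}K_n\ind_\cO=0$. Since $\|\check m'_t\|\le C_M$, it follows that on $\mathcal G$
\begin{gather*}
\|\check m'_t*(fK\ind_{A^c}\,\cdot)\|_\HS^2=\int\|\ind_{A^c}K(f\,\check m'_t(x-\cdot))\|^2dx\le C_M\delta_n^2\|f\|^2,\\
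\|\check m'_t*(fK\ind_{A^c}g)\|\le C_M\|fK\ind_{A^c}g\|_{L^1}\le C_M\|f\|\,\|\ind_\cO(K-K_n)(g-\ind_Ag)\|.
\end{gather*}
Averaging over $z$,
\[
\bfE\int_0^T\|\ind_\cO(K-K_n)(g-\ind_Ag)\|^2ds\le\frac{C_\ell\,\delta_n^2}{|\bA|}\,\E_Q\int_0^T\Big(\|g\|^2+\sum_j\|\ind_{A_j}g\|^2\Big)ds\le C_\ell\delta_n^2 .
\]
Therefore $\bfE[\ind_{\mathcal G}|\cE|_T]\le C_\ell\Upsilon_*(M^2)^{1/2}+C_{\ell,M}\delta_n$. Letting $L\to\infty$ and then $M\to\infty$ proves \eqref{err}.

\medskip
\emph{Step 4: a Gronwall inequality with a random discount.}
Let $b=1+\mathrm{Lip}(\sigma)$ and $\widehat J(\gamma)=\int_0^Te^{-2\gamma t}J(t)dt$. Take $\gamma$ so large that $3b^2\widehat J(\gamma)\le1/4$, and set $\beta=6b^2\widehat J(\gamma)$. For $\eta>0$, define
\[
V(t)=\|w_tv(t)\|,\qquad\Phi(t)=\|w_t(\cR+\cE)(t)\|,\qquad\bfe(t)^2=\sum_{|y|_\infty\le\ell}e_{z+y}(g_t)^2,
\]
\[
\pi(t)=\ind_{\{\int_0^t\Phi^2ds<\eta\}}\exp\Big(-2\beta\int_0^t\bfe(s)^2ds\Big),\qquad\psi(t)=\bfE[\pi(t)V(t)^2].
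\]
The function $\psi$ is bounded because $dQ/dP$ is. Multiply the integral in \eqref{dec} by $w_t$, and call its martingale and drift parts $Z_1(t)$ and $Z_2(t)$.

The process $\pi$ is adapted and nonincreasing. Apply It\^o's isometry to $Z_1(t)$ stopped when $\pi$ falls to a level $c$, and integrate over $c\in(0,1)$. With \eqref{w1}, this gives
\[
\bfE[\pi(t)\|Z_1(t)\|^2]\le b^2\int_0^tJ(t-s)\psi(s)\,ds .
\]
By \eqref{w3}, $\|Z_2(t)\|\le b\int_0^tJ(t-s)^{1/2}V(s)\bfe(s)ds$. Also $\pi(t)\le\pi(s)\exp(-2\beta\int_s^t\bfe^2)$ and $\int_0^t\exp(-2\beta\int_s^t\bfe^2)\,\bfe(s)^2ds\le1/(2\beta)$. So the Cauchy--Schwarz inequality gives
\[
\pi(t)\|Z_2(t)\|^2\le\frac{b^2}{2\beta}\int_0^tJ(t-s)\pi(s)V(s)^2ds .
\]
Consequently
\[
\psi(t)\le3b^2\Big(1+\frac1{2\beta}\Big)\int_0^tJ(t-s)\psi(s)ds+3\,\bfE[\pi(t)\Phi(t)^2].
\]
Our choices give $3b^2(1+\frac1{2\beta})\widehat J(\gamma)\le\frac12$, and $\int_0^T\pi\Phi^2dt\le\eta$ by construction. Integrating against $e^{-2\gamma t}$, we obtain
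\begin{equation}\label{gron}
\int_0^Te^{-2\gamma t}\psi(t)\,dt\le6\eta .
\end{equation}

\emph{Step 5: choice of the parameters.}
For $a>0$, consider the event $\{\int_0^T\Phi^2<\eta,\ \int_0^T\bfe^2\le a\ell^d\}$. On it, $\pi\ge e^{-2\beta a\ell^d}$. By \eqref{avg}, \eqref{leak} and \eqref{err}, its complement has probability at most $C/a+C\omega\eta^{-1/2}+o(1)$ as $L\to\infty$. With $\underline w=\inf_{\Box_z}w_T$, \eqref{gron} therefore yields
\begin{equation}\label{final}
\limsup_{L\to\infty}\mathcal D\le\frac Ca+\frac{C\omega}{\sqrt\eta}+C\Big(\eta\,\underline w^{-2}e^{2\gamma T+2\beta a\ell^d}\Big)^{1/2}.
\end{equation}

For the wave equation, $\underline w=1$. Fix $\gamma$, and fix $\ell$ so large that $\omega=0$. Then let $\eta\to0$ and $a\to\infty$.

For the heat equation, take $\ell$ large and
\[
\kappa=\frac{\ell}{8T},\qquad\gamma=\kappa^2,\qquad\eta=e^{-\kappa\ell}.
\]
Then $\omega\le C\ell^{d-1}e^{-\kappa\ell}$, so $\omega/\sqrt\eta\to0$ as $\ell\to\infty$. Moreover $\beta\le C\Upsilon_*(\kappa^2)$. Assumption \ref{Ass}(3), which forces $d\le3$, thus gives $\beta\ell^d=o(\ell^2)$. The logarithm of the expression in parentheses in \eqref{final} is at most
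\[
-\kappa\ell+4\kappa^2T+2\kappa\sqrt d+2\beta a\ell^d=-\frac{\ell^2}{16T}+o(\ell^2).
\]
Let $\ell\to\infty$ and then $a\to\infty$. In both cases $\mathcal D\to0$.
\end{proof}

\section{LDP for the finite-dimensional distributions}\label{sec4}

\subsection{Exponential tightness}

\begin{Lem}\label{incr}
Suppose that $\sigma(r)^2\le C(1+|r|)$. There is $\lambda_0>0$ such that, for $0\le t'<t\le T$ and $|\lambda|\le\lambda_0$,
\[
\log\E\exp\Big(\lambda\,\frac{F_R(t)-F_R(t')}{(t-t')^{1/4}}\Big)\le C\lambda^2R^d .
\]
Under Assumption \ref{Ass}(1), the left side is at most $C_\lambda R^d$ for every $\lambda\in\R$.
\end{Lem}

\begin{proof}
Set $G(r)=0$ for $r\le0$, and $\phi_s=(G(t-s)-G(t'-s))*\ind_{[0,R)^d}$. By \eqref{Fmart}, the increment is the terminal value of a martingale with integrand $K(\sigma(u(s))\phi_s)$. Let $\cZ$ index the cells meeting $[0,R)^d$. We claim that there is a deterministic function $q\ge0$ with
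\begin{equation}\label{qv}
\|K(v\phi_s)\|^2\le q(s)\sum_y\rho_y\|v\|_y^2,\qquad\int_0^tq(s)ds\le C(t-t')^{1/2}.
\end{equation}

In the heat case, $|\partial_rG(r)|\le Cr^{-1}G(2r)$. Hence $|\phi_s(x)|\le Ce^{-\dist(x,[0,R)^d)}\big(1\land\frac{t-t'}{(t'-s)_+}\big)$, and \eqref{qv} follows from the boundedness of $K$.

In the wave case, $G(t-s)-G(t'-s)$ has a symbol bounded by
\[
(t-t')\land\frac2{|\xi|}\le C(t-t')^{1/4}(1+|\xi|^2)^{-1/2}(1+|\xi|^2)^{1/8}.
\]
The indicators of the boxes $\Box_z\cap[0,R)^d$ are uniformly bounded in the Sobolev space $H^{1/4}$. Only boundedly many of them contribute to $\phi_s$ on a given cell, and none does if the cell is far from $\cZ$. Lemma \ref{mult} and \eqref{brackets} give $\|\ind_yv\phi_s\|_*^2\le C(t-t')^{1/2}\rho_y\|v\|_y^2$, and Lemma \ref{frame} gives \eqref{qv}.

By \eqref{expm}, \eqref{qv} and Jensen's inequality in $s$, the left side of the lemma is at most
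\[
\tfrac12\sup_s\log\E\exp\Big(C\lambda^2\sum_y\rho_y\|\sigma(u(s))\|_y^2\Big).
\]
Now use \eqref{ap2}. For small $\lambda$, use also $\E e^{cX}\le(\E e^X)^c$ for $c\in[0,1]$.
\end{proof}

Take $t'=0$ and apply H\"older's inequality. Under Assumption \ref{Ass}(1) we obtain
\begin{equation}\label{mgf}
\sup_RR^{-d}\log\E e^{\lambda\cdot\bF_R(\bT_k)}<\infty\quad\text{for all }\lambda\in\R^k,
\end{equation}
with the bound $C_k|\lambda|^2$ near $\lambda=0$. In particular, $R^{-d}\bF_R(\bT_k)$ is exponentially tight.

\subsection{Reduction to independent summands}

From now on Assumption \ref{Ass} holds, $N=\lfloor R/L\rfloor$, and $p(r)=\widehat G(r,0)$. Define
\[
Y_j(t)=\int_0^tp(t-s)\big\langle\ind_{A_j}K\big(\ind_{A_j}\sigma(u^{A_j}(s))\big),dB_s\big\rangle .
\]
The process $Y_j$ depends only on $\ind_{A_j}B$, so the $Y_j$ are independent and identically distributed. By \eqref{expm} and \eqref{ap2}, $Y_j(t)$ has all exponential moments.

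\begin{Prp}\label{approx}
For all $t\in[0,T]$ and $\theta>0$,
\[
\lim_{L\to\infty}\limsup_{R\to\infty}R^{-d}\log\E\exp\Big(\theta\Big|F_R(t)-\sum_jY_j(t)\Big|\Big)=0.
\]
\end{Prp}

\begin{proof}
For an operator $S$ on $L^2$, put $\Pi S=\sum_j\ind_{A_j}S\ind_{A_j}$, so that $\|\Pi S\|\le\|S\|$. The difference in the statement equals $\int_0^t\langle a_1+a_2+a_3,dB_s\rangle$, where
\begin{gather*}
a_1=K(\sigma(u)\phi),\qquad\phi=G(t-s)*\ind_{[0,R)^d}-p(t-s)\ind_\bA,\\
a_2=p(t-s)K\big(\ind_\bA(\sigma(u)-\sigma(\widetilde u))\big),\qquad a_3=p(t-s)(K-\Pi K)(\ind_\bA\sigma(\widetilde u)).
\end{gather*}
By \eqref{expm} and H\"older's inequality, it suffices to show that $R^{-d}\log\E\exp(\theta\int_0^t\|a_i\|^2ds)$ vanishes in the same double limit, for every $\theta$ and $i$. For $a_2$ this is Proposition \ref{loc}.

For $a_1$, let $\cZ$ index the cells meeting $\partial\bA$ or $[0,R)^d\setminus\bA$. Then $|\cZ|\le CLR^{d-1}$. On $\bA$ we have $\phi=-G(t-s)*\ind_{\R^d\setminus[0,R)^d}$, and off $\bA$ we have $\phi=G(t-s)*\ind_{[0,R)^d}$. Split these indicators over the cells $\Box_z$. In either case, the cells contributing on $\Box_y$ satisfy $|y-z|\ge\dist(y,\cZ)-C$. By \eqref{w2} with $\kappa=1$, each contributes at most $CJ(t-s)^{1/2}e^{-|y-z|}\|\sigma(u)\|_y$ to $\|\ind_y\sigma(u)\phi\|_*$. Summing over $z$ and using Lemma \ref{frame},
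\[
\|a_1\|^2\le CJ(t-s)\sum_y\rho_y\|\sigma(u(s))\|_y^2 .
\]
Jensen's inequality in $s$ and \eqref{ap2} bound the logarithmic moment by $C_\theta LR^{d-1}$.

For $a_3$, let $n=\sqrt L$, and let $A_j'$ be the union of the cells of $A_j$ within distance $n$ of $A_j^c$. The operator $K_n-\Pi K_n$ annihilates functions supported in $A_j\setminus A_j'$. Hence
\[
\|a_3\|^2\le C\sum_j\Big(\delta_n^2\|\sigma(u^{A_j})\|_{L^2(A_j)}^2+\|\sigma(u^{A_j})\|_{L^2(A_j')}^2\Big).
\]
The summands are independent. Once $\delta_n\le1$, the inequalities of H\"older and Jensen together with \eqref{ap2} bound the logarithmic moment by $C_\theta N^d(\delta_n^2L^d+nL^{d-1})\le C_\theta(\delta_n^2+L^{-1/2})R^d$.
\end{proof}

\subsection{Convexity of the rate function}

\begin{proof}[Proof of Theorem \ref{main1}]
Put $\mathbb Y_j=(Y_j(t_1),\dots,Y_j(t_k))$ and $X_R^L=R^{-d}\sum_j\mathbb Y_j$. As $R\to\infty$, $R^{-d}\log\E e^{R^d\lambda\cdot X_R^L}$ tends to the finite differentiable function $L^{-d}\log\E e^{\lambda\cdot\mathbb Y_1}$. By the G\"artner--Ellis theorem, $(X_R^L)_R$ satisfies the LDP with a convex rate function $I_L$. Proposition \ref{approx}, Markov's inequality and \eqref{mgf} verify the hypotheses of Proposition \ref{tools}(a). So $R^{-d}\bF_R(\bT_k)$ satisfies the LDP with the good rate function $I$ given there.

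The same argument applies along any subsequence of values of $L$, and the rate function of an LDP is unique. Therefore
\[
\limsup_{L\to\infty}\inf_{|y-x|<\delta}I_L(y)\le I(x)\qquad\text{for all }x\in\R^k,\ \delta>0.
\]
The functions $x\mapsto\inf_{|y-x|<\delta}I_L(y)$ are convex. It follows that $I$, the supremum over $\delta$ of their upper limits, is convex. Proposition \ref{tools}(b) and \eqref{mgf} now give the existence of $\Lambda^{\bT_k}$ and the formula for $I^{\bT_k}$. Finally, $\Lambda^{\bT_k}(\lambda)\le C_k|\lambda|^2$ near $0$, so $I^{\bT_k}(x)>0$ for $x\ne0$.
\end{proof}

\section{Sample path LDP}\label{sec5}

We use the following case of \cite[Corollary 7.1]{Sch}. If $\zeta$ is a continuous process on $[0,T]$ and
\[
\E\exp\big(a|\zeta(t)-\zeta(t')|/|t-t'|^{1/4}\big)\le r\quad\text{for all }t\ne t',
\]
then its H\"older seminorm of order $1/8$ exceeds $M$ with probability at most $(1+r)e^{-Ma/C}$.

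\begin{proof}[Proof of Theorem \ref{main2}]
Lemma \ref{incr} and Kolmogorov's criterion give a continuous modification, and $F_R(0)=0$. By the same lemma, the estimate above applies to $\zeta=R^{-d}F_R$ with $a=R^d$ and $r=2e^{CR^d}$. The Arzel\`a--Ascoli theorem then shows that the laws of $R^{-d}F_R$ are exponentially tight in $C([0,T])$.

We conclude as in \cite[Section 5]{Ebi}. Theorem \ref{main1} and the Dawson--G\"artner theorem \cite[Theorem 4.6.1]{DZ} give the LDP with rate function $I$ for the topology of pointwise convergence. Exponential tightness upgrades it to the uniform topology \cite[Corollary 4.2.6]{DZ}. The function $I$ is convex as a supremum of convex functions.
\end{proof}

\section{The heat equation at a fixed time}\label{sec6}

Here $u$ is the random field solution \cite{Dal} of the heat equation with $u(0,\cdot)=c$, and only \eqref{Dalang} is assumed. It is stationary in space and has bounded moments of all orders. Put $X_R=R^{-d}F_R(t)$. Recall that a family of random variables is \emph{associated} if any two bounded nondecreasing functions of finitely many of its members have nonnegative covariance. We use three known facts.
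\begin{enumerate}
\item[(F1)] Ordered initial data give ordered solutions \cite[Theorem 1.1]{CH}.
\item[(F2)] If $\sigma(u)$ does not change sign, then $u$ is associated \cite[Theorem A.4]{CKNP23}.
\item[(F3)] For every $q\ge2$, the Malliavin derivative satisfies $\|D_{s,y}u(t,x)\|_{L^q(\Omega)}\le C_qG(t-s,x-y)$ \cite[Lemma 3.3]{CKNP23}.
\end{enumerate}
The last two are stated for $c=1$, to which a translation of $u$ and $\sigma$ reduces the problem.

The hypothesis of (F2) always holds. We may assume $\sigma(c)\neq0$, since otherwise $u\equiv c$. Every zero of $\sigma$ is a constant solution. By (F1), $u$ stays in the closure of the component of $\{\sigma\ne0\}$ containing $c$, and we may set $\sigma=0$ outside that component. Association is preserved by nondecreasing maps and by limits in law. So the integrals of $u(t,\cdot)$ over finitely many boxes are associated.

\begin{Lem}\label{tails}
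There is a nondecreasing, convex, lower semicontinuous $I_+\colon\R\to[0,\infty]$, vanishing on $(-\infty,0]$, such that for all $a\in\R$, $R\ge1$ and $\delta>0$,
\[
P(X_R\ge a)\le e^{-R^dI_+(a)},\qquad\liminf_{R\to\infty}R^{-d}\log P(X_R>a-\delta)\ge-I_+(a).
\]
The same holds for $-X_R$, with a function $I_-$.
\end{Lem}

\begin{proof}
Let $\varphi(a)=\inf_{R\ge1}\{-R^{-d}\log P(X_R\ge a)\}$. Fix $a_1,a_2\in\R$, $\theta\in(0,1)$ and $L_1,L_2\ge1$. Pack $[0,\theta R)\times[0,R)^{d-1}$ with cubes of side $L_1$, and the rest of $[0,R)^d$ with cubes of side $L_2$. The uncovered set has volume $o(R^d)$, so its contribution to $X_R$ tends to $0$ in $L^2(\Omega)$.

Consider the events that the average of $u(t,\cdot)-c$ over a cube of side $L_i$ is at least $a_i$, one for each cube, and the event that the uncovered set contributes at least $-\delta/2$. All are increasing, so the probability of their intersection is at least the product of their probabilities. Using stationarity and optimizing over $L_1,L_2$, we get
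\begin{equation}\label{super}
\liminf_{R\to\infty}R^{-d}\log P\big(X_R>\theta a_1+(1-\theta)a_2-\delta\big)\ge-\theta\varphi(a_1)-(1-\theta)\varphi(a_2).
\end{equation}
In particular, $\varphi(\theta a_1+(1-\theta)a_2-\delta)\le\theta\varphi(a_1)+(1-\theta)\varphi(a_2)$. Thus the left limit $I_+(a)=\varphi(a-)$ is convex, nondecreasing and lower semicontinuous. The upper bound holds because $I_+\le\varphi$. The lower bound is \eqref{super} with $a_1=a_2$.

The $X_R$ are centered with bounded variances. So Cantelli's inequality gives $\inf_RP(X_R\ge-\delta)>0$, whence $I_+=0$ on $(-\infty,0]$. Finally, $-u$ is associated as well.
\end{proof}

\begin{Lem}\label{gap}
For $b<b'$ and $q>1$,
\[
P(X_R>b)\,P(X_R<b')\le C_{q,b,b'}\,P(b<X_R<b')^{1-1/q}.
\]
\end{Lem}

\begin{proof}
Let $p_-,p_0,p_+$ be the probabilities that $X_R$ lies in $(-\infty,b]$, $(b,b')$ and $[b',\infty)$. Take $f\in C^1(\R)$ with $f=0$ on $(-\infty,b]$ and $f=1$ on $[b',\infty)$. By (F3), \eqref{Dalang} and Minkowski's inequality, the Hilbert norm $|DX_R|$ of the Malliavin derivative is bounded in $L^{2q}(\Omega)$ uniformly in $R$. The Gaussian Poincar\'e inequality and H\"older's inequality give
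\[
p_-p_+\le\operatorname{Var}f(X_R)\le\E\big[f'(X_R)^2|DX_R|^2\big]\le C_{q,b,b'}\,p_0^{1-1/q}.
\]
The left side of the lemma is $(p_++p_0)(p_-+p_0)=p_-p_++p_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Set $I^t(a)=I_+(a)+I_-(-a)$, a convex rate function with $I^t(0)=0$. For a closed set not containing $0$, the upper bound follows from Lemma \ref{tails} at its nearest point on each side of $0$. For the other closed sets it is trivial. Lemma \ref{gap} with $(b,b')=(a-\delta,a+\delta)$ and Lemma \ref{tails} give
\[
(1-1/q)\liminf_{R\to\infty}R^{-d}\log P(|X_R-a|<\delta)\ge-I^t(a).
\]
Letting $q\to\infty$ proves the lower bound, and hence the LDP.

(i) Lemma \ref{incr} does not use Assumption \ref{Ass}(3). With Chernoff's bound and the lower bound just proved, it gives $I^t(a)\ge\sup_{|\lambda|\le\lambda_1}(\lambda a-C\lambda^2)$ for some $\lambda_1>0$. This proves (i).

(ii) Suppose that $I^t(a)>0$ for some $a>0$. By convexity $I_+$ grows at least linearly, so Lemma \ref{tails} with $R=1$ gives $\E e^{\lambda X_1}<\infty$ for some $\lambda>0$. We show that this is impossible.

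Here $u\ge0$ by (F1). For $\theta>0$, take the drift $g=\theta\ind_{[0,1]}(1\lor u^{1-\alpha})$, so that $\sigma(u)g=\theta\ind_{[0,1]}u$. The equation with this additional Lipschitz term is globally well posed, and its solution has finite second moments. Girsanov's theorem therefore provides $Q\ll P$, satisfying \eqref{drift}, under which
\[
\partial_su=\tfrac12\partial_x^2u+\theta\ind_{[0,1]}u+\sigma(u)\dot{\widetilde B}.
\]
By the Feynman--Kac formula, $\E_Qu(s,x)=\E\exp(\theta\int_0^s\ind_{[0,1]}(x+\mathsf b_r)dr)$, where $\mathsf b$ is a Brownian motion. This is nondecreasing in $s$. By Jensen's inequality, $m_\theta:=\int_0^1\E_Qu(t,x)dx\ge e^{c_t\theta}$ for some $c_t>0$. Stop the drift at time $t$. Since $0\le2-2\alpha<1$, Jensen's inequality also gives $H(Q)\le\frac12\theta^2t(1+m_\theta^{2-2\alpha})$. Hence
\[
\log\E e^{\lambda X_1}\ge\lambda\E_QX_1-H(Q)\ge\lambda(m_\theta-1)-\tfrac12\theta^2t\big(1+m_\theta^{2-2\alpha}\big).
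\]
The right side tends to infinity with $\theta$, which is the desired contradiction.
\end{proof}

\begin{thebibliography}{CKNP23}

\bibitem[BD98]{BD} M. Bou\'e and P. Dupuis, \emph{A variational representation for certain functionals of Brownian motion}, Ann. Probab. \textbf{26} (1998), 1641--1659.

\bibitem[CD08]{CD} D. Conus and R. C. Dalang, \emph{The non-linear stochastic wave equation in high dimensions}, Electron. J. Probab. \textbf{13} (2008), 629--670.

\bibitem[CH19]{CH} L. Chen and J. Huang, \emph{Comparison principle for stochastic heat equation on $\R^d$}, Ann. Probab. \textbf{47} (2019), 989--1035.

\bibitem[CJKS13]{CJKS} D. Conus, M. Joseph, D. Khoshnevisan, and S.-Y. Shiu, \emph{On the chaotic character of the stochastic heat equation, II}, Probab. Theory Related Fields \textbf{156} (2013), 483--533.

\bibitem[CKNP22]{CKNP22} L. Chen, D. Khoshnevisan, D. Nualart, and F. Pu, \emph{Central limit theorems for parabolic stochastic partial differential equations}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{58} (2022), 1052--1077.

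\bibitem[CKNP23]{CKNP23} L. Chen, D. Khoshnevisan, D. Nualart, and F. Pu, \emph{Central limit theorems for spatial averages of the stochastic heat equation via Malliavin--Stein's method}, Stoch. Partial Differ. Equ. Anal. Comput. \textbf{11} (2023), 122--176; arXiv:2008.02408.

\bibitem[Dal99]{Dal} R. C. Dalang, \emph{Extending the martingale measure stochastic integral with applications to spatially homogeneous s.p.d.e.'s}, Electron. J. Probab. \textbf{4} (1999), no. 6.

\bibitem[DM03]{DM} R. C. Dalang and C. Mueller, \emph{Some non-linear S.P.D.E.'s that are second order in time}, Electron. J. Probab. \textbf{8} (2003), no. 1.

\bibitem[DQS11]{DQ} R. C. Dalang and L. Quer-Sardanyons, \emph{Stochastic integrals for spde's: a comparison}, Expo. Math. \textbf{29} (2011), 67--109.

\bibitem[DV85]{DV} M. D. Donsker and S. R. S. Varadhan, \emph{Large deviations for stationary Gaussian processes}, Comm. Math. Phys. \textbf{97} (1985), 187--210.

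\bibitem[DVNZ20]{DNZ} F. Delgado-Vences, D. Nualart, and G. Zheng, \emph{A central limit theorem for the stochastic wave equation with fractional noise}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{56} (2020), 3020--3042.

\bibitem[DZ10]{DZ} A. Dembo and O. Zeitouni, \emph{Large deviations techniques and applications}, second ed., Springer, 2010.

\bibitem[Ebi24]{Ebi} M. Ebina, \emph{Large deviations for a spatial average of stochastic heat and wave equations}, arXiv:2409.15624.

\bibitem[Ebi25]{Ebi25} M. Ebina, \emph{Central limit theorems for stochastic wave equations in high dimensions}, Electron. J. Probab. \textbf{30} (2025), no. 60.

\bibitem[F\"ol85]{Fol} H. F\"ollmer, \emph{An entropy approach to the time reversal of diffusion processes}, Lect. Notes Control Inf. Sci., vol. 69, Springer, 1985, 156--163.

\bibitem[HNV20]{HNV} J. Huang, D. Nualart, and L. Viitasaari, \emph{A central limit theorem for the stochastic heat equation}, Stochastic Process. Appl. \textbf{130} (2020), 7170--7184.

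\bibitem[LS88]{LS} J. L. Lebowitz and R. H. Schonmann, \emph{Pseudo-free energies and large deviations for non-Gibbsian FKG measures}, Probab. Theory Related Fields \textbf{77} (1988), 49--64.

\bibitem[MP25]{MP} C. Mueller and F. Pu, \emph{Spatial fluctuation for stochastic heat equation with H\"older coefficients}, arXiv:2510.00807.

\bibitem[Sch97]{Sch} A. Schied, \emph{Moderate deviations and functional LIL for super-Brownian motion}, Stochastic Process. Appl. \textbf{72} (1997), 11--25.

\end{thebibliography}

\end{document}
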